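# Logics and doctrines: the closure operator, the injective topoi, and two counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Liberti, Tarantino and Ye proved a Galois connection between bounded logics and bounded doctrines. We remove the size hypotheses and compute the closure of every doctrine. For doctrines generated by a set of weights, we prove that boundedness is automatic and determine the injective topoi. In particular, every topos embeds flatly in a coherent topos, and the topoi injective for flat embeddings are exactly the retracts of coherent topoi. This proves conjectures of Di Liberti and of Di Liberti–Ye. We also show that the inclusion of a doctrine in its closure need not be tight, and that a bounded fixed point of the connection need not be conceptually complete.

## 1. Background and results

### 1.1 Setting

Topoi are Grothendieck topoi, and 2-cells are transformations between inverse images. "Lex" means finitely complete or finite-limit-preserving. A *lex subcategory* is a full subcategory closed under finite limits. We identify a small category $C$ with the representables in its presheaf category $\hat C$.

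A *weight* is a presheaf $W$ on a small lex category $C$. A lex functor $G:C\to\mathcal E$ to a topos extends to the inverse image functor $-*G:\hat C\to\mathcal E$. A lex functor $P:\mathcal E\to\mathcal F$ between topoi *preserves* $W$ if the comparison $W*PG\to P(W*G)$ is invertible for every lex $G$.

We use the definitions of [DY, DTY2].

- A *logic* is a class $H$ of geometric morphisms. A topos $\mathcal X$ is *formally in* $H$ if the right Kan extension $\operatorname{ran}_f x$ exists for all $f:\mathcal E\to\mathcal F$ in $H$ and all $x:\mathcal E\to\mathcal X$.
- For such $\mathcal X$, the category $\operatorname{Syn}^H(\mathcal X)$ consists of the objects of $\mathcal X$ that preserve these Kan extensions, when viewed as morphisms to the object classifier.
- A *doctrine* $T$ is a full submonad of the relative pseudomonad $C\mapsto\hat C$ on small lex categories.
- One sets $T^H(C)=\operatorname{Syn}^H(\hat C)$ and $H_T=\{f: f_*\text{ is a morphism of }T\text{-algebras}\}$. We call $\bar T=T^{H_T}$ the *closure* of $T$.
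- $H$ is *bounded* if every $\operatorname{Syn}^H(\mathcal X)$ is small. $T$ is *bounded* if every $T(C)$ is small and $H_T$ is bounded.

We take the following facts from [GL] and [DTY2, §§1.2, 3.2, 3.3].

**(F1)** For a class $\Phi$ of weights, let $\langle\Phi\rangle(C)$ be the closure of $C$ in $\hat C$ under finite limits and the colimits $W*K$, with $W\in\Phi$ and $K$ lex. This is the least doctrine containing $\Phi$, and every doctrine has this form. We call it *set-generated* if $\Phi$ can be taken to be a set.

**(F2)** Morphisms of $T$-algebras are the lex functors preserving the colimits $W*G$, with $W\in T(C)$ and $G$ lex. Every topos is a $T$-algebra, and every lex subcategory closed under these colimits is a subalgebra.

**(F3)** For bounded $T$, a small $T$-algebra $A$ has a classifying topos $\operatorname{Cl}_T(A)=\operatorname{Sh}(A,J)$ with $J$ subcanonical. Restriction to $A$ identifies geometric morphisms $\mathcal E\to\operatorname{Cl}_T(A)$ with $T$-morphisms $A\to\mathcal E$.

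### 1.2 What was known

The main theorem of [DTY2] says that $T\subseteq T^H\iff H\subseteq H_T$ for *bounded* $T$ and $H$. The closure $\bar T$ is characterised there by a maximality property, and is computed in examples using [DTY1]. Three problems remained.

**Injectives.** The topoi injective for all embeddings are the retracts of the topoi $\hat C$ with $C$ lex [J1]. The locales Kan injective for flat embeddings are the retracts of coherent locales (see [CS]). A geometric morphism is *flat* if its direct image preserves finite coproducts and epimorphisms.

Di Liberti proved that coherent topoi are Kan injective for flat embeddings. He conjectured the converse up to retracts, and left open whether every topos embeds flatly in a coherent one [D, §1.3]. The corresponding conjectures for coherent, regular, finitary disjunctive and disjunctive logic are listed in [DY, Introduction]. The question for general logics is recorded as open in [DTY1, §1.1].

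**Tightness.** The inclusion $T\subseteq\bar T$ is *tight* if every $T$-morphism from a small $\bar T$-algebra to a topos is a $\bar T$-morphism. It is asked in [DTY2, §5.2] whether this always holds.

**Conceptual completeness.** A bounded logic $H$ is conceptually complete if and only if $A\to\operatorname{Syn}^H(\operatorname{Cl}_{T^H}A)$ is an equivalence for every small $T^H$-algebra $A$ [DTY1, Cor. 2.2.3]. It is *conservatively embedded* if the adjunction $\operatorname{Syn}\dashv\operatorname{Cl}$ is idempotent, which is a weaker condition. Four fixed points of the connection are proved conceptually complete in [DTY1]. I know of no earlier fixed point for which either property fails.

### 1.3 What is new

Let $A$ be a small generating lex subcategory of a topos, and let $X$ be an object of the topos. The *canonical family* of $X$ consists of all maps $a\to X$ with $a\in A$. The *test objects* of $X$ are $X$ itself and the pullbacks $a\times_Xa'$ of two such maps. In $\hat C$ we take $A=C$.

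Given $\Phi$, let $\Phi^+$ be the class of test objects of its members. In any topos $\mathcal E$ we make three definitions.

- A *basic cover* of $Z$ is the pullback of the family $(Gc\to V*G)_{c\to V}$ along a map $Z\to V*G$, where $V\in\Phi^+$ and $G$ is lex.
- The *$\Phi$-covers* form the least class of set-indexed families that contains the identities and the basic covers, is closed under composition, and contains every family refined by one of its members.
- Let $B\subseteq\mathcal E$ be a small lex subcategory. The *trace* of a family with codomain $b\in B$ is the sieve of maps $b'\to b$ in $B$ that factor through a member of the family. We write $J_B$ for the topology generated by the traces of basic covers.

**Theorem A.** *Let $T=\langle\Phi\rangle$ be any doctrine.*

1. *For every logic $H$, we have $T\subseteq T^H\iff H\subseteq H_T$.*
2. *A presheaf $X$ lies in $\bar T(C)$ if and only if the following holds for each test object $V$ of $X$: the canonical family of $V$ is $J_B$-covering in every small lex subcategory $B\subseteq\hat C$ containing $C$ and $V$. If $\Phi$ is a set, this condition says exactly that these canonical families are $\Phi$-covers.*
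3. *If $\Phi$ is a set, then $T$, $\bar T$ and $H_T$ are bounded.*

Part 1 is easy once it is phrased with weights. Part 2 identifies the fixed points as the doctrines that contain every presheaf passing this test.

**Theorem B.** *Let $T$ be set-generated. Every topos has an embedding, belonging to $H_T$, into a $T$-classifying topos. For a topos $\mathcal X$ the following are equivalent.*

1. *Morphisms to $\mathcal X$ extend, up to isomorphism, along all embeddings in $H_T$.*
2. *$\mathcal X$ is formally in $H_T$, and the Kan extensions are pointwise in the sense of [DY, §2].*
3. *$\mathcal X$ is a retract of $\operatorname{Cl}_T(A)$ for a small $T$-algebra $A$.*
4. *$\mathcal X$ is a coadjoint retract of $\operatorname{Cl}_T(B)$ for a small $\bar T$-algebra $B$ with $\operatorname{Cl}_T(B)=\operatorname{Cl}_{\bar T}(B)$.*

Here *coadjoint* means that the retraction is right adjoint to the section. Section 5 deduces the four conjectures of [DY] and shows that "pointwise" cannot be dropped. I do not know whether Theorem B holds for all bounded doctrines.

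**Theorem C.**

1. *There is a bounded doctrine $T$, generated by one weight, such that $\bar T$ is the doctrine of exact categories and $T\subseteq\bar T$ is not tight.*
2. *The logic of all $f$ such that $f_*$ preserves colimits of $\omega$-chains is a bounded fixed point of the connection. It is neither conceptually complete nor conservatively embedded.*

## 2. The connection without size conditions

**Lemma 1.** *A lex functor $P$ between topoi that preserves $\Phi$ preserves every weight of $\langle\Phi\rangle$.*

*Proof.* Fix a lex functor $G$. The functors $-*PG$ and $P(-*G)$ are both lex and preserve $\Phi$. Hence the presheaves at which the comparison is invertible are closed under finite limits and the colimits $W*K$ of (F1). They include the representables. ∎

We recall how the Kan extensions are computed [DY, §1.3]. For the object classifier, right Kan extension along $f$ is $f_*$. So let $h=\operatorname{ran}_fx$, and let $\gamma:h^*\to f_*x^*$ be the transpose of its counit. Then

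$$X\text{ preserves this Kan extension}\iff\gamma_X\text{ is invertible.}\tag{1}$$

Now let $\mathcal X=\operatorname{Sh}(A,J)$ with $A$ lex and $J$ subcanonical. Suppose that $f_*x^*|_A$ sends covers to epimorphic families. The adjunction $f^*\dashv f_*$ then shows that $h=\operatorname{ran}_fx$ exists and satisfies

$$h^*|_A=f_*x^*|_A.\tag{2}$$

In this case $\gamma$ is the identity on $A$. If $f$ is an embedding, the counit is invertible, because $f^*f_*\cong1$.

*Proof of Theorem A(1).* Apply (1) and (2) to $\mathcal X=\hat C$. They show that $W\in T^H(C)$ if and only if $f_*$ preserves $W$ for all $f\in H$. By (F2), $f\in H_T$ if and only if $f_*$ preserves all weights of $T$. So both inclusions say that every $f_*$ with $f\in H$ preserves every weight of $T$. ∎

In particular, $T\subseteq\bar T$ and $H_{\bar T}=H_T$.

## 3. Computing the closure

Throughout this section $T=\langle\Phi\rangle$. The next lemma is a form of Kock's criterion for postulated colimits; see [GL, §6].

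**Lemma 2.** *Let $A$ be a small generating lex subcategory of a topos $\mathcal X$. Let $L,R:\mathcal X\to\mathcal F$ be lex functors to a topos, with $L$ cocontinuous, and let $\gamma:L\to R$ be invertible on $A$. Then $\gamma_X$ is invertible if and only if $R$ sends the canonical family of each test object of $X$ to an epimorphic family.*

*Proof.* The functor $L$ sends the canonical family of any object $V$ to an epimorphic family. Hence $R$ does so if and only if $\gamma_V$ is epic. If $\gamma_X$ is invertible, then so is $\gamma_V$ for each test object $V$, since $L$ and $R$ are lex.

Conversely, suppose that $\gamma$ is epic at every test object. The object $V=a\times_Xa'$ is a subobject of $a\times a'\in A$. So $\gamma_V$ is also monic, and hence invertible. The maps
$$La\times_{RX}La'\to LX\times_{RX}LX$$
are jointly epic. The diagonal $LX\to LX\times_{RX}LX$ pulls back along them to the isomorphisms $\gamma_V$, so it is invertible. Thus $\gamma_X$ is monic as well as epic. ∎

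Epimorphic families are stable under pullback, so Lemma 2 gives:

**(∗)** *A lex functor between topoi preserves $\Phi$ if and only if it sends basic covers to epimorphic families.*

By induction, such a functor sends all $\Phi$-covers to epimorphic families. Also by induction, $\Phi$-covers are stable under pullback.

Write $\mathcal E_\kappa$ for the full subcategory of $\kappa$-presentable objects of $\mathcal E$.

**Lemma 3.** *Let $\Phi$ be a set and $\mathcal E$ a topos. There are arbitrarily large regular cardinals $\kappa$ such that:*

- *$\mathcal E$ is locally $\kappa$-presentable, and $B=\mathcal E_\kappa$ is a lex subcategory;*
- *every basic cover of an object $b\in B$ is refined by a basic cover given by a map $b\to V*G'$, where $G'$ takes values in $B$ and $V*G'\in B$.*

*Proof.* For $V\in\Phi^+$ over $C$, the category $\operatorname{Lex}(C,\mathcal E)$ is locally presentable, and its filtered colimits are pointwise. Consider its evaluation functors and the functor $V*-$, for all $V\in\Phi^+$, together with the pullback functor on cospans in $\mathcal E$. These form a set of accessible functors.

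By the uniformization theorem [AR, 2.19 and the following remark], there are arbitrarily large $\kappa$ for which all of them are $\kappa$-accessible functors between $\kappa$-accessible categories and preserve $\kappa$-presentable objects. Take such a $\kappa$ with $1\in\mathcal E_\kappa$. Then $B$ is a lex subcategory.

Every lex $G$ is a $\kappa$-filtered colimit of $\kappa$-presentable objects $G'$ of $\operatorname{Lex}(C,\mathcal E)$. A map $b\to V*G$ therefore factors through some $V*G'$, and this gives the refinement. ∎

**Proposition 4.** *For a family $S=(Z_i\to Z)$ in a topos $\mathcal E$, the following are equivalent.*

- *(a) $f_*S$ is epimorphic for every $f\in H_T$ with domain $\mathcal E$.*
- *(b) $PS$ is epimorphic for every accessible lex functor $P$ from $\mathcal E$ to a topos that preserves $\Phi$.*
- *(c) $S$ is $J_B$-covering in every small lex subcategory $B$ containing $Z$ and all $Z_i$.*

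*If $\Phi$ is a set, they are also equivalent to:*

- *(d) $S$ is a $\Phi$-cover.*

*Proof.* (b)⇒(a). Direct image functors are accessible.

(a)⇒(b). Given $P:\mathcal E\to\mathcal F$, form the Artin gluing $\mathcal G$, whose objects are the triples $(Y,E,Y\to PE)$. Since $P$ is accessible and lex, $\mathcal G$ is a Grothendieck topos [SGA4, IV.9.5]. Its colimits and finite limits are computed componentwise.

The projection to $\mathcal E$ is the inverse image of a morphism $i:\mathcal E\to\mathcal G$ with $i_*E=(PE,E,1)$. The two components of $i_*$ are $P$ and the identity, so $i_*$ preserves $\Phi$. By Lemma 1, $i\in H_T$. Hence $i_*S$ is epimorphic, and so is its first component $PS$.

(b)⇒(c). Let $P:\mathcal E\to\operatorname{Sh}(B,J_B)$ send $E$ to the sheafification of $\mathcal E(-,E)|_B$. This functor is lex and accessible.

Let $S'$ be a basic cover of $E$, and let $z:b\to E$ with $b\in B$. The maps $u$ in $B$ for which $zu$ factors through $S'$ form the trace of the basic cover $z^*S'$, which is $J_B$-covering. Thus $PS'$ is epimorphic, and $P$ preserves $\Phi$ by (∗). So $PS$ is epimorphic, which means that $S$ is $J_B$-covering.

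(c)⇒(b). Choose $\kappa$ such that $\mathcal E$ is locally $\kappa$-presentable and $P$ preserves $\kappa$-filtered colimits. Take $B$ as in (c) and containing $\mathcal E_\kappa$.

For every object $E$, the functor $P$ sends the family of all maps $b\to E$, $b\in B$, to an epimorphic family. Together with (∗), this shows that $P$ sends traces of basic covers to epimorphic families. The sieves that the lex functor $P|_B$ sends to epimorphic families form a topology. This topology therefore contains $J_B$, so $PS$ is epimorphic.

(d)⇒(b) was noted after (∗).

(c)⇒(d). Take $B$ as in Lemma 3, containing $Z$ and all $Z_i$. The sieves of $B$ that are $\Phi$-covers in $\mathcal E$ form a topology. By Lemma 3, the trace of a basic cover contains a basic cover, so this topology contains $J_B$. Hence the trace of $S$ is a $\Phi$-cover. It refines $S$, so $S$ is a $\Phi$-cover. ∎

Call $S$ *$T$-covering* if (a)–(c) hold. By (a), this notion depends only on $H_T$.

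**Proposition 5.** *Let $\mathcal X=\hat A$ for a small lex category $A$, or let $\mathcal X=\operatorname{Cl}_T(A)$ with $T$ bounded. Then $\mathcal X$ is formally in $H_T$, with invertible counits along embeddings. An object $X$ lies in $\operatorname{Syn}^{H_T}(\mathcal X)$ if and only if the canonical families of its test objects are $T$-covering.*

*Proof.* Formula (2) applies to every $f\in H_T$. In the second case this is because $T$-morphisms compose. This proves the first assertion.

By (1) and Lemma 2, $X\in\operatorname{Syn}^{H_T}(\mathcal X)$ if and only if every functor $f_*x^*$ with $f\in H_T$ sends the stated families to epimorphic families. Taking $x=1$ shows that this implies (a). Conversely, it follows from (b) with $P=f_*x^*$. ∎

Propositions 4 and 5 prove **Theorem A(2)**.

*Proof of Theorem A(3).* Choose an infinite regular cardinal $\mu$ exceeding the number of elements of each $V\in\Phi^+$. By induction, every $\Phi$-cover has an epimorphic subfamily of size less than $\mu$.

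Let $\mathcal X$ be any topos formally in $H_T$. Let $Z\in\operatorname{Syn}^{H_T}(\mathcal X)$, and let $S$ be any epimorphic family with codomain $Z$. For $f\in H_T$ with domain $\mathcal X$, put $r=\operatorname{ran}_f1_{\mathcal X}$. By (1), $\gamma:r^*\to f_*$ is invertible at $Z$. Since $r^*S$ is epimorphic, so is $f_*S$. By Proposition 4, $S$ is a $\Phi$-cover.

Thus $Z$ is a quotient of a coproduct of fewer than $\mu$ objects from a fixed generating set. Up to isomorphism there is only a set of such quotients, so $H_T$ is bounded. Finally, $T(C)\subseteq\bar T(C)=\operatorname{Syn}^{H_T}(\hat C)$ and $H_{\bar T}=H_T$, so $T$ and $\bar T$ are bounded. ∎

Apply this argument to $W\in\bar T(C)$ and to its test objects, which also lie in $\bar T(C)$. It shows, for $\Phi$ a set, that

$$\text{every }W\in\bar T(C)\text{ is a }\mu\text{-small colimit of representables.}\tag{3}$$

The following unbounded case was left as a conjecture in [DTY1, §1.1].

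**Corollary 6.** *Let $H_{\rm inn}$ be disjunctive logic, the class of $f$ such that $f_*$ preserves all small coproducts. Then $T^{H_{\rm inn}}(C)$ is the free coproduct completion of $C$.*

*Proof.* We have $H_{\rm inn}=H_{\langle\Phi\rangle}$, where $\Phi$ consists of the weights for coproducts. Coproducts of representables therefore lie in $T^{H_{\rm inn}}(C)$.

Conversely, let $X_0$ be a connected component of $X\in T^{H_{\rm inn}}(C)$. The functor $\hat C(X_0,-)$ is accessible and lex, and it preserves coproducts. By Propositions 4 and 5, the inclusion $X_0\to X$ factors through a map $c\to X$. Since $c$ is connected, this map lands in $X_0$. So $X_0$ is a retract of $c$, and it is representable because idempotents split in $C$. ∎

## 4. The injective topoi

**Proposition 7.** *Let $T$ be set-generated and $\mathcal E$ a topos. Take $B=\mathcal E_\kappa$ as in Lemma 3, with $\kappa\ge\mu$. Then $B$ is a $\bar T$-subalgebra of $\mathcal E$, and its inclusion induces an embedding $j:\mathcal E\to\operatorname{Cl}_T(B)$ belonging to $H_T$. Moreover, $\operatorname{Cl}_T(B)=\operatorname{Cl}_{\bar T}(B)$.*

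*Proof.* The category $B$ is closed under finite limits and $\kappa$-small colimits, so it is a $\bar T$-subalgebra by (3). The direct image is $j_*E=\mathcal E(-,E)|_B$. It is fully faithful because $B$ is dense.

To prove $j\in H_T$, it suffices to show that the trace of every basic cover of an object of $B$ covers in $\operatorname{Cl}_T(B)$. Indeed, $j_*$ then preserves $\Phi$ by the argument for (b)⇒(c) in Proposition 4.

By Lemma 3, such a trace contains a pullback, formed in $B$, of a family $(G'c\to V*G')$ lying in $B$. Now $V\in T(C)$, and the Yoneda embedding $B\to\operatorname{Cl}_T(B)$ is a $T$-morphism. So this family is a colimit cocone in $\operatorname{Cl}_T(B)$, and its pullback is epimorphic. Thus $j\in H_T$.

Since $H_T=H_{\bar T}$, the Yoneda embedding $j_*|_B$ is a $\bar T$-morphism. By (F3), every $T$-morphism from $B$ to a topos is then a $\bar T$-morphism. So the two classifying topoi coincide. ∎

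The next proof uses Paré's idempotent-splitting argument [ML, §IV.1, Exercise 4]. Compare the treatment of injective topoi in [JJ].

**Lemma 8.** *Let $j:\mathcal X\to\mathcal Y=\operatorname{Sh}(B,J)$ be an embedding, with $J$ subcanonical, such that every representable lies in the image of $j_*$. If $j$ has a retraction, then $\mathcal X$ is a coadjoint retract of $\mathcal Y$.*

*Proof.* Let $r$ be a retraction, with $\eta:1\cong j^*r^*$. The functor $j^*$ is bijective on maps into any object in the image of $j_*$. So for representable $Y$ there is a unique $\varepsilon_Y:r^*j^*Y\to Y$ with $j^*\varepsilon_Y=\eta_{j^*Y}^{-1}$.

These maps are natural by uniqueness. By cocontinuity they extend to $\varepsilon:r^*j^*\to1$ satisfying $j^*\varepsilon\circ\eta j^*=1$. Consider
$$\alpha:\mathcal Y(r^*Z,Y)\rightleftarrows\mathcal X(Z,j^*Y):\beta,\qquad \alpha(u)=j^*u\circ\eta_Z,\quad\beta(v)=\varepsilon_Y\circ r^*v.$$
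Then $\alpha\beta=1$ and $\beta\alpha(u)=ue_Z$, where $e=\varepsilon r^*\circ r^*\eta$. So $e$ is idempotent, and splitting it gives a left adjoint $l$ of $j^*$.

As a retract of $r^*$, the functor $l$ is lex. It is therefore the inverse image of a morphism $r':\mathcal Y\to\mathcal X$, and $l\dashv j^*$ says that $j\dashv r'$. In the adjoint triple $l\dashv j^*\dashv j_*$, the functor $j_*$ is fully faithful, hence so is $l$. Thus $r'j\cong1$. ∎

*Proof of Theorem B.* Proposition 7 gives the embedding.

(1)⇒(4). Extend $1_{\mathcal X}$ along the embedding $j$ of Proposition 7 and apply Lemma 8.

(4)⇒(3) is immediate.

(3)⇒(1). Classifying topoi satisfy (1) by Proposition 5, and (1) passes to retracts.

The two implications involving pointwiseness are known. For (4)⇒(2), the topoi $\operatorname{Cl}_{T^H}(B)$ have pointwise Kan extensions along $H$, and this property passes to coadjoint retracts [DY, Thm. 6.1.3 and §2]. For (2)⇒(1), a pointwise Kan extension along an embedding has invertible counit [DY, §2]. ∎

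## 5. The conjectures on injectives

**Corollary 9.** *In each row below, every topos has an embedding in $H$ into a topos of the kind named. The topoi injective for embeddings in $H$ are exactly the retracts of topoi of that kind. They are also exactly the coadjoint retracts of such topoi, and exactly the topoi with pointwise Kan extensions along $H$.*

| $f\in H$ when $f_*$ preserves | kind of topos |
|---|---|
| finite coproducts and epimorphisms | coherent |
| epimorphisms | regular |
| finite coproducts | finitary disjunctive |
| all small coproducts | disjunctive |

*Proof.* The first three rows are Theorem B for the doctrines of pretopoi, regular categories and lextensive categories, which are set-generated [GL, §5].

For the last row, disjunctive topoi have pointwise Kan extensions along $H_{\rm inn}$ by [DY, §4]. So it suffices to construct, for each topos $\mathcal E$, an embedding in $H_{\rm inn}$ into a disjunctive topos to which Lemma 8 applies.

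Take $B=\mathcal E_\kappa$ from Lemma 3 with $\Phi=\emptyset$, and let $J$ be generated by the $\kappa$-small coproduct decompositions in $B$. Then $\operatorname{Sh}(B,J)$ is disjunctive, and $j_*E=\mathcal E(-,E)|_B$ defines an embedding.

A map $b\to\coprod_{I}E_i$ with $b\in B$ factors through a $\kappa$-small subcoproduct, indexed by some $I_0$. It decomposes $b$ into the fibres of $b\to\coprod_{I_0}1$, which lie in $B$. Hence $j_*$ sends every family of coproduct injections, including the empty family, to an epimorphic family. Being lex, it also sends the injections to pairwise disjoint monomorphisms. So $j_*$ preserves coproducts. ∎

Without pointwiseness, the question in [DTY1, §1.1] has a negative answer.

**Proposition 10.** *Some topos is formally in every logic but is not a retract of a coherent topos.*

*Proof.* Let $O$ be the lattice of open subsets of $\mathbb Q$. Let $L$ be the free frame on the sup-lattice $O$, that is, the lower powerlocale of $\mathbb Q$.

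Morphisms $\mathcal E\to\operatorname{Sh}(L)$ correspond to join-preserving maps $O\to\operatorname{Sub}_{\mathcal E}(1)$. These form a complete lattice with pointwise joins. Precomposition with any geometric morphism preserves joins, so it has a right adjoint. Thus $\operatorname{Sh}(L)$ is formally in every logic.

Suppose $\operatorname{Sh}(L)$ is a retract of a coherent topos $\mathcal Y$. Then $L$ is a frame retract of the algebraic lattice $\operatorname{Sub}_{\mathcal Y}(1)$. Since $O$ is a frame, it is a sup-lattice retract of $L$. Hence $O$ is a continuous lattice. This is false, because $\mathbb Q$ is Hausdorff and not locally compact. ∎

## 6. A doctrine that is not tight

*Proof of Theorem C(1).* Let $C$ be the free lex category on the following data:

- an object $Y$;
- an equivalence relation $R\rightarrowtail Y\times Y$;
- an isomorphism $p:R\to Y$ with $(p(y,y'),y)\in R$ for all $(y,y')\in R$.

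In a set-valued model, each equivalence class $Q$ is a Jónsson–Tarski algebra: $p$ restricts to a bijection $Q\times Q\cong Q$. Let $W=Y/R\in\hat C$ and $T=\langle W\rangle$. This doctrine is bounded by Theorem A(3).

We claim that a lex functor $P$ between topoi preserves $W$ if and only if it preserves epimorphisms. If it preserves epimorphisms, then it preserves all quotients of equivalence relations, and hence $W$.

Conversely, suppose $P$ preserves $W$, and let $e:E\to Z$ be epic. Let $q:Y\to Z$ be the countably infinite power of $e$ in the slice over $Z$. The diagonal and a projection show that $e$ and $q$ factor through each other. So $q$ is epic. Interleaving sequences gives an isomorphism $Y\times_ZY\cong Y$ over $Z$. The kernel pair of $q$ therefore defines a model $G$ of $C$ with $W*G=Z$. It follows that $Pq$ is epic, and so is $Pe$.

Thus $H_T$ is regular logic. By [DTY1, §3], $\bar T$ is the doctrine of exact categories.

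Let $B$ be the exact category of finite $\mathbb Z/2$-sets. In a model $K$ of $C$ in $B$, each class $Q$ is finite and nonempty with $|Q|^2=|Q|$. So $K(R)$ is the diagonal, and the colimit $W*K$ in $\hat B$ is the representable $K(Y)$.

By (F1), $T(B)$ consists of the representables only. Hence every lex functor from $B$ to a topos is a $T$-morphism. The fixed-point functor $B\to\mathbf{Set}$ is lex, but it does not preserve the regular epimorphism $\mathbb Z/2\to1$. So it is not a $\bar T$-morphism. ∎

## 7. A fixed point that is not conceptually complete

We prove Theorem C(2). Let $W$ be the colimit of the generic chain, in presheaves on the free lex category on $\omega$. Put $T=\langle W\rangle$ and $H=H_T$. This is the logic in the statement. It is a bounded fixed point by Theorem A, and $T^H=\bar T$.

The construction below is inspired by the non-sober dcpos of Johnstone [J2] and Jia [Ji].

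### Step 1: the weights of $\bar T$ are filtered

Let $V\in\bar T(C)$, and let $F$ be a finite colimit of representables. The functor $\hat C(F,-)$ is lex and preserves filtered colimits. By Propositions 4 and 5, every map $F\to V$ factors through a representable. So $C\downarrow V$ is filtered, and every colimit $V*G$ is a filtered colimit of values of $G$.

### Step 2: the algebra

Let $N=\mathbb N\times\mathbb N$, and call $\{m\}\times\mathbb N$ *row $m$*. The *first row* of a nonempty subset is the least row it meets. Call $K\subseteq N$ *thin* if it is empty, or if it meets only finitely many rows and has only finitely many points in its first row.

Finite unions of thin sets are thin. Moreover:

**(†)** *A downward directed family of nonempty thin sets has nonempty thin intersection.*

To see this, restrict to the members contained in one fixed member. Their first rows are bounded. Choose a member $K$ whose first row $m$ is as large as possible and, subject to that, whose intersection $F$ with row $m$ is as small as possible. Every member contained in $K$ meets row $m$ in exactly $F$. So the intersection lies between $F$ and $K$, which proves (†).

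Let $A$ be the poset of thin sets under *reverse* inclusion. The map $K\mapsto N\setminus K$ embeds $A$ among the subterminal objects of $\mathbf{Set}^N$. Its image is closed under finite limits and filtered colimits, so $A$ is a $\bar T$-algebra by Step 1.

Define $p:A\to\mathbf{Set}$ by $p(\emptyset)=1$ and $p(K)=\emptyset$ for $K\ne\emptyset$. It is lex, and by (†) it is a $\bar T$-morphism. Put $\mathcal X=\operatorname{Cl}_{\bar T}(A)$, and write $p^*:\mathcal X\to\mathbf{Set}$ for the corresponding inverse image.

### Step 3: a syntactic object that is not representable

Write $[K]\subseteq1$ for the object of $\mathcal X$ represented by $K$, and $[t]$ for $[\{t\}]$. The map $K\mapsto[K]$ preserves joins of $\omega$-chains in $A$. In the frame $\operatorname{Sub}_{\mathcal X}(1)$, put
$$X=\bigvee_{t\in N}[t],\qquad Z_{m,l}=\bigwedge_{k\ge l}[(m,k)],\qquad Z_m=\bigvee_l Z_{m,l},\qquad Y_n=\bigwedge_{m\ge n}Z_m.$$
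All of these lie below $X$. The sequences $(Z_{m,l})_l$ and $(Y_n)_n$ are increasing.

Let $t$ lie in row $n$, and let $m>n$. The thin sets $K_l=\{t\}\cup\{(m,k):k\ge l\}$ decrease to $\{t\}$, and $[K_l]\le Z_{m,l}$. Therefore $[t]=\bigvee_l[K_l]\le Z_m$. This shows $[t]\le Y_{n+1}$, and hence $X=\bigvee_nY_n$.

Now let $P$ be a lex functor from $\mathcal X$ to a topos that preserves colimits of $\omega$-chains. Then
$$PX=\bigvee_nPY_n\le\bigvee_nPZ_n=\bigvee_{n,l}PZ_{n,l}\le\bigvee_tP[t].$$
So the canonical family of $X$ is $T$-covering, or equivalently $\bar T$-covering. The other test objects of $X$ are representable. By Proposition 5, $X$ lies in $A':=\operatorname{Syn}^H(\mathcal X)$.

Suppose $X=[K]$. Then $K\subseteq\{t\}$ for every $t$, so $K=\emptyset$ and $X=1$. But $p^*X=\emptyset$. Thus $X$ is not representable, and **$H$ is not conceptually complete**.

### Step 4: the adjunction is not idempotent

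Topologise $N$ by calling $U$ open if, whenever $t\in U$, the set $U$ contains all but finitely many points of each row after that of $t$. If an open set $U$ meets the first row of a thin set $K$, then $K\setminus U$ is finite. This has two consequences.

- Thin sets are compact.
- If a downward directed family of thin sets has intersection inside an open set $U$, then some member lies inside $U$. This is clear if a member is empty. Otherwise, the member chosen in the proof of (†) has only finitely many points outside $U$, and a smaller member omits them.

Let $p_U(K)$ be $1$ if $K\subseteq U$, and empty otherwise. By the second consequence, $p_U:A\to\mathbf{Set}$ is a $\bar T$-morphism. Also $p_{U\cap V}=p_U\times p_V$, and $p_N$ is constantly $1$.

Fix $D\in A'$. Each finite product functor $\mathbf{Set}^n\to\mathbf{Set}$, $n\ge0$, is the direct image of a morphism in $H$. So (1) and (2) give
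$$p_N^*D=1,\qquad p_{U\cap V}^*D\cong p_U^*D\times p_V^*D.$$
For $U=V$ this isomorphism is the diagonal, so $p_U^*D$ has at most one element. Hence $\mathcal U=\{U:p_U^*D=1\}$ is a filter of open sets, possibly improper.

For an increasing sequence of open sets, compactness gives $p_{\bigcup U_n}=\operatorname{colim}p_{U_n}$. So if $\bigcup U_n\in\mathcal U$, then some $U_n\in\mathcal U$.

Put $K_D=\{t:N\setminus\{t\}\notin\mathcal U\}$. Every member of $\mathcal U$ contains $K_D$. We claim that $K_D$ is thin.

First, suppose that $t_0,t_1,\dots\in K_D$ lie in distinct rows. The open sets $N\setminus\{t_i:i\ge n\}$ increase to $N$, so one of them lies in $\mathcal U$. None of them contains $K_D$, a contradiction.

Second, suppose $K_D$ has first row $m$. Let $N_n$ be the union of the rows $\ge n$, so that $N_0\in\mathcal U$. If $N_n\in\mathcal U$, then $F\cup N_{n+1}\in\mathcal U$ for some finite subset $F$ of row $n$. For $n<m$, intersecting with the sets $N\setminus\{t\}\in\mathcal U$, $t\in F$, gives $N_{n+1}\in\mathcal U$. At $n=m$ we obtain $K_D\subseteq F\cup N_{m+1}$ with $F$ finite. This proves the claim.

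The embedding $A\to\mathbf{Set}^N$ of Step 2 has components $p_{N\setminus\{t\}}$. So the corresponding inverse image functor sends $D\in A'$ to $N\setminus K_D$. Now $A'$ is a $\bar T$-subalgebra of $\mathcal X$, by (1) and the argument of Lemma 1. By the claim, this inverse image therefore restricts to a $\bar T$-morphism $\rho:A'\to A$. It is the identity on $A$, and $\rho X$ is the top element.

The two $\bar T$-morphisms $p\rho$ and $p^*|_{A'}$ from $A'$ to $\mathbf{Set}$ agree on $A$. They send $X$ to $1$ and to $\emptyset$ respectively. So $\operatorname{Cl}_{\bar T}(A')\to\operatorname{Cl}_{\bar T}(A)$ is not an equivalence, as it would be if the adjunction were idempotent. Thus **$H$ is not conservatively embedded**. ∎

## References

- **[AR]** J. Adámek, J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.
- **[CS]** M. Carvalho, L. Sousa, *On Kan-injectivity of locales and spaces*, Appl. Categ. Structures 25 (2017).
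- **[D]** I. Di Liberti, *The geometry of coherent topoi and ultrastructures*, arXiv:2211.03104.
- **[DTY1]** I. Di Liberti, U. Tarantino, L. Ye, *Conceptual completeness for subgeometric logics*, arXiv:2607.02250.
- **[DTY2]** I. Di Liberti, U. Tarantino, L. Ye, *Logics vs doctrines, a mirror symmetry*, arXiv:2610.29771.
- **[DY]** I. Di Liberti, L. Ye, *Logic and concepts in the 2-category of topoi*, arXiv:2504.16690.
- **[GL]** R. Garner, S. Lack, *Lex colimits*, J. Pure Appl. Algebra 216 (2012), 1372–1396.
- **[Ji]** X. Jia, *Meet-continuity and locally compact sober dcpos*, PhD thesis, University of Birmingham, 2018.
- **[J1]** P. T. Johnstone, *Injective toposes*, in *Continuous Lattices*, Lecture Notes in Math. 871, 1981.
- **[J2]** P. T. Johnstone, *Scott is not always sober*, same volume.
- **[JJ]** P. T. Johnstone, A. Joyal, *Continuous categories and exponentiable toposes*, J. Pure Appl. Algebra 25 (1982).
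- **[ML]** S. Mac Lane, *Categories for the Working Mathematician*, 2nd ed., Springer, 1998.
- **[SGA4]** M. Artin, A. Grothendieck, J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Lecture Notes in Math. 269, 1972.
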